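\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\sub}{\subset}
\renewcommand{\k}{{\mathbf{k}}}
\newcommand{\kb}{{\ov{\k}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}

\title{Gonality of pointed curves over perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a curve with a rational point over a perfect field $\k$, and let $d$ be its gonality over $\kb$.
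We prove that the gonality of $X$ over $\k$ is $O(d^{3/2})$. This answers Poonen's question whether the bound $(d-1)^2$ can be improved.
We also show that there is no bound linear in $d$, already for $\k=\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Recall that the {\it gonality} $\ga_\k(X)$ of a smooth projective geometrically integral curve $X$ over a field $\k$ is the least degree of a nonconstant
rational function on $X$ defined over $\k$. We write $\ga_\kb(X)$ for the gonality of $X$ over an algebraic closure $\kb$.

Clearly $\ga_\kb(X)\le\ga_\k(X)$. Curves of genus $1$ over $\Q$ show that there is no inequality in the opposite direction without further assumptions.
However, if $\k$ is perfect, $X(\k)\neq\emptyset$ and $d=\ga_\kb(X)>2$, then
\begin{equation}\label{Poonen-eq}
\ga_\k(X)\le (d-1)^2.
\end{equation}
This is proved in \cite[Thm.\ 2.5]{Po} by applying the Castelnuovo--Severi inequality to the Galois conjugates of a function of degree $d$, following
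\cite{HS} and \cite{NS}. Conditions under which the two gonalities are equal are given in \cite{RX}. They rest on the uniqueness of the pencil of degree $d$.

In the remarks following \cite[Thm.\ 2.5]{Po}, Poonen observes that \eqref{Poonen-eq} is sharp for $d=3$, and leaves open whether it can be improved in general.
To our knowledge, \eqref{Poonen-eq} has remained the best general bound. We show that its exponent can be lowered.

\medskip

\noindent
{\bf Theorem A}. {\it There is an absolute constant $c$ such that for every perfect field $\k$ and every smooth projective geometrically integral curve $X$ over $\k$
with $X(\k)\neq\emptyset$, one has
$$\ga_\k(X)\le c\cdot\ga_\kb(X)^{3/2}.$$}

For example, let $\k$ be a number field, and suppose that such a curve has infinitely many points of degree $\le e$ over some finite extension of $\k$.
Then $\ga_\kb(X)\le 2e$ by \cite{AH}, \cite{Fr}, so $X$ has infinitely many points of degree $\le c(2e)^{3/2}$ over $\k$ itself.

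Our second result says that the right-hand side in Theorem A cannot be replaced by a linear function.

\medskip

\noindent
{\bf Theorem B}. {\it For every $n\ge 3$ there is a smooth projective geometrically integral curve $X$ over $\Q$ with $X(\Q)\neq\emptyset$, such that
$$\ga_{\ov{\Q}}(X)\le 2\cdot(n-1)!,\qquad \ga_\Q(X)\ge n!.$$
In particular, there are such curves with $d=\ga_{\ov{\Q}}(X)$ arbitrarily large and
$$\ga_\Q(X)\ge \frac{d\log d}{2\log\log d}.$$}

We do not know where the true order of growth lies between these two bounds. We also make no attempt to optimize $c$, so Theorem A improves on \eqref{Poonen-eq} only for large $d$.

To prove Theorem A we descend to $\k$ a surface containing the curve. We may assume that the conjugates of a function of degree $d$ generate $\kb(X)$.
Since $\ga_\k(X)\le g+1$, where $g$ is the genus, we may also assume that $g$ is much larger than $d^{3/2}$. A few of the conjugates give a model of $X$ in $(\PP^1)^m$.
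As in the theory of Halphen and Castelnuovo (see \cite{Ha}), the size of $g$ forces this model to lie on a surface of small degree.
We show that this surface is unique, and that all the conjugates extend to it in such a way that relations of low degree between them are preserved.
This produces a Galois action on the function field of the surface, although the model we started with is not Galois invariant.
It remains to find a pencil of small degree over $\k$ on the resulting surface. The sum of all the conjugate pencils is of no use, since there may be too many of them.
Instead we use the minimal model program over $\k$. Either it gives a pencil directly, or it allows us to round a multiple of the {\it average} of the conjugate classes to a
divisor defined over $\k$.

\section{Preliminaries}

Throughout, $\k$ is a perfect field and $G=\Gal(\kb/\k)$. A {\it curve} or a {\it surface over $\k$} is smooth, projective and geometrically integral.
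For a surface $S$ over $\k$ we denote by $\ov{S}$ its base change to $\kb$, and by $\Num(\ov{S})$ the group of divisors modulo numerical equivalence.
If $S(\k)\neq\emptyset$ then $\Pic(S)=\Pic(\ov{S})^G$.

We will use the Bertini theorems on reducedness and irreducibility of general hyperplane sections, which hold in any characteristic (see \cite[Thm.\ 6.3]{Jo}).

\subsection{Lower bounds for Hilbert functions}

Here we work over $\kb$, and closed subsets are given the reduced structure. For a closed subset $Z\sub\PP^r$, let $h_Z(t)$ be the dimension of the space of
restrictions to $Z$ of forms of degree $t$.

\begin{lemma}\label{section-lem}
Let $Z\sub\PP^r$ have pure dimension $n$, and let $\Gamma$ be its intersection with $n$ general hyperplanes. If $h_\Gamma(T)\ge e$ then
$h_Z(t)\ge e\binom{t-T+n}{n}$ for all $t\ge T$.
\end{lemma}

\begin{proof}
Multiplication by a general linear form is injective on the homogeneous coordinate ring of $Z$. For $n=0$ this shows that $h_Z$ is nondecreasing, as required.
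For $n>0$ the cokernel surjects onto the coordinate ring of the hyperplane section $Z'$. Hence $h_Z(t)\ge\sum_{i\le t}h_{Z'}(i)$, and we conclude by induction on $n$.
\end{proof}

Consider the Segre embedding $\Pi=(\PP^1)^m\sub\PP^{2^m-1}$. In affine coordinates $z_1,\ldots,z_m$ on $\Pi$, the forms of degree $t$ give exactly the polynomials
of degree $\le t$ in each variable.

Suppose that $Z\sub\Pi$ is irreducible of dimension $n\geq 1$ and is not contained in a hyperplane. Then a general linear subspace of codimension $n$ is spanned by its intersection $\Gamma$
with $Z$, so $h_\Gamma(1)=2^m-n\ge 2^{m-1}$. By Lemma \ref{section-lem},
\begin{equation}\label{threefold-eq}
h_Z(t)\ge 2^{m-1}\binom{t-1+n}{n}\ge \frac{2^mt^3}{12}\qquad\text{if } n\ge 3,\ t\ge 1.
\end{equation}

We also need a bound in terms of $\deg Z$. Proposition \ref{Hilbert-prop} below is a variant of a theorem of Chardin and Philippon \cite{CP}.
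We include a proof, which uses the Bezoutian as in \cite{SS}.

\begin{lemma}\label{interp-lem}
Let $p$ be an isolated common zero of polynomials $P_1,\ldots,P_m\in\kb[x_1,\ldots,x_m]$ of degree $\le e$. Then there is a polynomial of degree $\le m(e-1)$ which is equal to $1$ at $p$
and vanishes at all the other common zeros.
\end{lemma}

\begin{proof}
We have $R:=\kb[x]/(P_1,\ldots,P_m)=R_p\times R'$, where $R_p$ is the Artinian local ring at $p$. Write
$$P_i(x)-P_i(y)=\sum_l a_{il}(x,y)(x_l-y_l)$$
with $\deg a_{il}\le e-1$, and set $\Delta=\det(a_{il})$. For a linear functional $\la\in R_p^*$, let $u(\la)\in R$ be the result of applying $\la$ to $\Delta$ in the variables $y$.
It is represented by a polynomial of degree $\le m(e-1)$.

By Cramer's rule, $(x_l-y_l)\Delta$ lies in the ideal generated by the $P_i(x)-P_i(y)$. Hence $u:R_p^*\to R$ is a homomorphism of $\kb[x]$-modules.
Its image is killed by a power of the maximal ideal of $p$, so it lies in the factor $R_p$.
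The socle of $R_p^*$ is spanned by the evaluation at $p$, and $u$ sends it to $\Delta(x,p)$. Now $P_i(x)=\sum_l a_{il}(x,p)(x_l-p_l)$, and the determinant of such a presentation
generates the socle of the complete intersection $R_p$ (see \cite[Sec.\ 2.3]{BH}). In particular, it is nonzero. Thus $u$ is injective, and by comparing dimensions we see that its image is $R_p$.
The idempotent $(1,0)\in R$ gives the required polynomial.
\end{proof}

\begin{prop}\label{Hilbert-prop}
Let $B\sub\Pi$ be the set of common zeros of some forms of degree $j\ge 1$, and let $Z$ be a union of $n$-dimensional irreducible components of $B$, where $n\ge 1$. Set $T=m^2j$.

\noindent
(i) For $t\ge T$ one has $h_Z(t)\ge \deg Z\cdot\binom{t-T+n}{n}$.

\noindent
(ii) The intersection $C$ of $Z$ with $n-1$ general hyperplanes satisfies $\chi(\OO_C)\ge -(T-1)\deg Z$.
\end{prop}

\begin{proof}
Let $\Gamma$ be a general hyperplane section of $C$. It consists of $\deg Z$ points, none of which lies on the remaining components of $B$.
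Choose coordinates on the factors of $\Pi$ so that $\Gamma$ lies in the affine chart.
Then the points of $\Gamma$ are isolated common zeros of a family of polynomials of total degree $\le mj$, namely, of the equations of $B$ and of the $n$ hyperplanes.
They are still isolated as common zeros of $m$ general linear combinations of these polynomials.
By Lemma \ref{interp-lem}, every function on $\Gamma$ is given by a polynomial of degree $\le T$. Hence $h_\Gamma(T)=\deg Z$.

Lemma \ref{section-lem} applied to $Z$ gives (i). Applied to $C$ it gives $h_C(t)\ge (t-T+1)\deg Z$. Since $h_C(t)=t\deg Z+\chi(\OO_C)$ for large $t$, we get (ii).
\end{proof}

\subsection{Invariant divisor classes on surfaces}\label{class-sec}

We will use the following facts about a surface $S$ over $\k$. We write $K$ for the canonical class and $\kappa$ for the Kodaira dimension.

\medskip

\noindent
(S1) If $\kappa\ge 1$ then $h^0(12K)\ge 2$. This is a part of the $P_{12}$-theorem of Castelnuovo and Enriques, proved in positive characteristic in \cite{CL}.

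\medskip

\noindent
(S2) If $\kappa\le 0$ and $K^2\ge 0$, then $\ov{S}$ is rational, or a $\PP^1$-bundle over an elliptic curve, or a K3, Enriques, abelian or (quasi-)bielliptic surface.
In particular, $K^2\le 9$, $\chi(\OO_S)\ge 0$, and $\Num(\ov{S})$ has rank $\le 22$.
A (quasi-)bielliptic surface has Picard number $2$. It is the quotient of a product $E\times C$ by a finite subgroup scheme $N$ of the elliptic curve $E$,
where the order of $N$ is bounded by an absolute constant. Its two fibrations have the bases $E/N$ and $C/N\simeq\PP^1$. See \cite{BM2}, \cite{BM3}.

\medskip

\noindent
(S3) The cone theorem holds over $\k$. The contraction of a $K$-negative extremal ray is either the blow-down of a Galois orbit of disjoint $(-1)$-curves,
or a fibration over a curve with general geometric fiber $\PP^1$, or the map to a point. In the last case $S$ is a del Pezzo surface and $\Num(\ov{S})^G$ has rank $1$.
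See \cite[Ch.\ 2]{Mo}, \cite[Sec.\ III.2]{Ko}.

\medskip

\begin{lemma}\label{denom-lem}
There is an integer $c_0\geq 1$, independent of $\k$, with the following property. Let $S$ be a surface over $\k$ with $S(\k)\neq\emptyset$, $\kappa\le 0$ and $K^2\ge 0$.
Let $\eta\in\Num(\ov{S})_\Q$ be the average of the Galois conjugates of an element of $\Num(\ov{S})$. Then $c_0\eta$ is the class of a divisor defined over $\k$.
\end{lemma}

\begin{proof}
By Minkowski's theorem, finite subgroups of $\mathrm{GL}_{22}(\Z)$ have bounded order. Hence a bounded multiple $\xi$ of $\eta$ lies in $\Num(\ov{S})^G$.
It is enough to represent a bounded nonzero multiple of $\xi$ by an element of $\Pic(\ov{S})^G=\Pic(S)$. Let $\mathcal{L}$ be a line bundle on $\ov{S}$ of class $\xi$, and let $x_0\in S(\k)$.

If $\ov{S}$ is rational, K3 or Enriques, then numerically trivial line bundles have order $\le 2$, so $\mathcal{L}^{2}$ is invariant.

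If $\ov{S}$ is abelian, take $x_0$ as the origin. Then $\mathcal{L}\otimes[-1]^*\mathcal{L}$ has class $2\xi$ and depends only on $\xi$, so it is invariant.

In the two remaining cases $\Num(\ov{S})$ has rank $2$. For a $\PP^1$-bundle over an elliptic curve, let $F$ be the fiber through $x_0$, and let $F'=-K$.
For a (quasi-)bielliptic surface, let $F$ and $F'$ be the fibers through $x_0$ of the two fibrations. These are invariant, since the two bases have different genera.
In both cases $F$ and $F'$ are defined over $\k$, we have $F^2=F'^2=0$, and $F\cdot F'$ is positive and bounded (by $2$, resp., by the order of $N$).
It remains to note that
$$(F\cdot F')\xi=(\xi\cdot F')F+(\xi\cdot F)F'$$
in $\Num(\ov{S})$, as both sides have the same intersection numbers with $F$ and with $F'$.
\end{proof}

\section{Gonality over the ground field}

\subsection{Curves in a Weil restriction}

We first prove Theorem B. In this example the ambient surface is given in advance, and one sees directly how its divisors over the ground field govern the gonality.
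The vector bundle argument is the one Lazarsfeld used for complete intersections in \cite[Ex.\ 4.12]{La}.

\begin{proof}[Proof of Theorem B]
Let $R$ be the Weil restriction of $\PP^1$ from a number field of degree $n$ to $\Q$, and fix $x_0\in R(\Q)$.
Over $\ov{\Q}$ the variety $R$ becomes $(\PP^1)^n$, and the Galois group permutes the factors transitively. Hence $\Pic(R)=\Z H$, where $H=\OO(1,\ldots,1)$ and $H^n=n!$.

Let $W\sub H^0(R,H)$ be the space of sections vanishing at $x_0$, and let $\mathcal{S}\sub R\times W^{n-2}$ be the universal zero locus of $n-2$ such sections.
By Bertini's theorem, the fibers $S_u$ over a dense open subset $U\sub W^{n-2}$ are smooth surfaces. They contain $x_0$, and by the Lefschetz theorem they are
geometrically connected with $H^1(\OO)=0$.

We claim that for some $u\in U(\Q)$,
\begin{equation}\label{degree-eq}
M\cdot H\ge n!\quad\text{for every nonzero effective divisor $M$ on $S_u$ defined over $\Q$}.
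\end{equation}
Indeed, the part of $\mathcal{S}$ lying over $R\setminus\{x_0\}$ is a vector bundle over $R\setminus\{x_0\}$, so its Picard group is $\Z H$.
Hence the Picard group of the generic fiber, a surface over $\Q(U)$, is generated by $H$. In particular, the degrees of all line bundles on it are divisible by $n!$.
Effective divisors of degree $<n!$ on the geometric fibers form a bounded family. Thus the classes of the nonzero ones lie in an open subscheme $Z$ of finite type in the relative
Picard scheme over $U$, on which the degree is strictly between $0$ and $n!$. The map $Z\to U$ is quasi-finite, since $H^1(\OO)=0$.
It has no rational section: because of the point $x_0$, such a section would come from a line bundle on the generic fiber.
By Hilbert's irreducibility theorem (see \cite[Ch.\ 3]{Se}), some $u\in U(\Q)$ is not in the image of $Z(\Q)$. This proves the claim.

Set $S=S_u$, and let $X\sub S$ be a smooth member of $|2H|$ defined over $\Q$ and passing through $x_0$. The projection of $X_{\ov{\Q}}$ to a factor $\PP^1$ has degree $2\cdot(n-1)!$.

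Suppose that there is a map $X\to\PP^1$ over $\Q$ of degree $e<n!$, and let $\mathcal{A}$ be the pull-back of $\OO(1)$.
The kernel $\mathcal{F}$ of the surjection $\OO_S^2\to\mathcal{A}$ is a vector bundle of rank $2$ with
$$c_1(\mathcal{F})=-2H,\qquad c_2(\mathcal{F})=e,\qquad H^0(\mathcal{F})=0.$$
Since $c_1(\mathcal{F})^2=4\cdot n!>4c_2(\mathcal{F})$, Bogomolov's inequality \cite[Thm.\ 3.4.1]{HL} shows that $\mathcal{F}$ is not slope semistable with respect to $H$.
Its maximal destabilizing subsheaf is a line bundle of degree $>-n!$. Being unique, it is defined over $\Q$. It maps nontrivially to one of the summands of $\OO_S^2$, so it has the form
$\OO_S(-M)$ with $M$ effective. Moreover, $M\neq 0$ because $H^0(\mathcal{F})=0$. This contradicts \eqref{degree-eq}, so $\ga_\Q(X)\ge n!$.

Finally, $d=\ga_{\ov{\Q}}(X)$ tends to infinity with $n$ by \cite[Thm.\ 2.5]{Po}. Since $d\le n^n$, we have $n\ge\log d/\log\log d$ for large $n$, while $\ga_\Q(X)\ge nd/2$.
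\end{proof}

\subsection{Pencils of small degree on surfaces}

Let $S$ be a surface over $\k$. By a {\it hyperplane class} on $\ov{S}$ we mean the pull-back $H$ of $\OO(1)$ under a morphism $\ov{S}\to\PP^r$ which is birational onto its image.
Such a class is nef, $H^2\ge 1$, and the pull-back of a general hyperplane is an integral curve. We do not assume that $H$ is Galois invariant.

\begin{prop}\label{pencil-prop}
There is an absolute constant $c_1\geq 1$ with the following property. Let $S$ be a surface over $\k$ with $S(\k)\neq\emptyset$, and let $H$ be a hyperplane class on $\ov{S}$. Assume that
$$K\cdot H\le\beta\qquad\text{and}\qquad H\cdot\si(H)\le\beta\ \text{ for all }\si\in G.$$
Then there is a divisor $A$ defined over $\k$ with $h^0(A)\ge 2$ and $A\cdot H\le c_1\beta$.
\end{prop}

\begin{proof}
If $\kappa\ge 1$ then by (S1) we can take $A=12K$. So let $\kappa\le 0$.

Let $\eta\in\Num(\ov{S})_\Q$ be the average of the conjugates of $H$. It is nef, and $A\cdot\eta=A\cdot H$ for every divisor $A$ defined over $\k$.
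By the Hodge index theorem, $H\cdot\si(H)\ge H^2\ge 1$. Thus,
$$1\le\eta^2\le\beta,\qquad K\cdot\eta\le\beta.$$

Set $\tau=3\beta$. Starting from $S$, we blow down, as long as this is possible, a Galois orbit of disjoint $(-1)$-curves each of which has degree $<\tau$ with respect to the direct image of $\eta$.
We obtain a birational morphism $\pi:S\to S'$ of surfaces over $\k$. Let $K'$ be the canonical class of $S'$. The class $\eta'=\pi_*\eta$ is nef.
Let $E_i$ be the total transforms on $\ov{S}$ of the contracted $(-1)$-curves. They are permuted by $G$, we have $E_i\cdot E_l=-\delta_{il}$, and
\begin{equation}\label{blowup-eq}
K=\pi^*K'+\sum_i E_i,\qquad \eta=\pi^*\eta'-\sum_i a_iE_i,\qquad 0\le a_i<\tau,
\end{equation}
where $a_i=\eta\cdot E_i$ is constant on Galois orbits.

\medskip

\noindent
{\bf Case 1}. Suppose that $\eta'+\tau K'$ is not nef. Since $\eta'$ is nef, the cone theorem gives a $K'$-negative extremal ray of $S'$ on which $\eta'+\tau K'$ is negative.
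By the construction of $S'$, its contraction is not birational. So (S3) leaves two possibilities.

The first is that $S'$ is a del Pezzo surface and $\eta'=-uK'$ with $u<\tau$. Then $A=-\pi^*K'$ satisfies $h^0(A)\ge 1+K'^2\ge 2$ and $A\cdot H=uK'^2<9\tau$.

The second is that $S$ is fibered over a curve $Y$, and the class $F$ of a fiber satisfies $a:=F\cdot H=F\cdot\eta<2\tau$. Let $q$ be the genus of $Y$.
The pull-back $C$ of a general hyperplane meets a general fiber in $a$ distinct points, so $C\to Y_\kb$ is separable of degree $a$.
Applying the Hurwitz formula to the normalization of $C$, we get
$$a(2q-2)\le K\cdot H+H^2\le 2\beta.$$
The curve $Y$ has a $\k$-point $y$. The pull-back $A$ of $(q+1)y$ satisfies $h^0(A)\ge 2$ and $A\cdot H=(q+1)a\le\beta+4\tau$.

\medskip

\noindent
{\bf Case 2}. Suppose that $\eta'+\tau K'$ is nef. Using \eqref{blowup-eq} we get
\begin{align*}
0\le(\eta'+\tau K')^2&=\eta^2+\sum_i a_i^2+2\tau\Bigl(K\cdot\eta-\sum_i a_i\Bigr)+\tau^2K'^2\\
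&\le\beta+2\tau\beta-\tau\sum_i a_i+\tau^2K'^2.
\end{align*}
Since $\beta+2\tau\beta<\tau^2$, it follows that $\sum_i a_i<\tau(1+K'^2)$. Hence $K'^2\ge 0$, so (S2) and Lemma \ref{denom-lem} apply to $S'$. In particular, $\chi(\OO_S)\ge 0$, $K'^2\le 9$, and
$$\sum_i a_i<10\tau.$$

Let $\la$ be the least positive multiple of $c_0$ such that $\la\eta^2\ge\beta+4$. Then $\la\eta^2\le(c_0+5)\beta$.
The class $\eta'$ is the average of the conjugates of $\pi_*H$, so $\la\eta'$ is the class of a divisor $A'$ defined over $\k$. We set
$$A=\pi^*A'-\sum_i b_iE_i,\qquad\text{where } b_i=\lfloor\la a_i\rfloor.$$
This divisor is defined over $\k$. We have $A\cdot\eta=\la\eta^2+\sum_i(\la a_i-b_i)a_i$, and therefore
$$K\cdot\eta<A\cdot\eta\le(c_0+35)\beta.$$
The first of these inequalities gives $h^2(A)=h^0(K-A)=0$. On the other hand, since $0\le b_i\le\la a_i$,
$$A\cdot(A-K)=\la^2\eta'^2-\la K'\cdot\eta'-\sum_i(b_i^2+b_i)\ge\la^2\eta^2-\la K\cdot\eta\ge 4.$$
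By Riemann--Roch, $h^0(A)\ge 2$. Thus, in all cases we can take $c_1=c_0+35$.
\end{proof}

\subsection{Descent of the ambient surface}\label{surface-sec}

Let $X$ be a curve of genus $g$ over $\k$, let $f\in\kb(X)$ be a function of degree $d\geq 1$, and let $\Phi$ be the finite set of its Galois conjugates.
We assume here that $\Phi$ generates the field $\kb(X)$ over $\kb$.

Choose a maximal subset $\{f_1,\ldots,f_m\}\sub\Phi$ for which the $2^m$ products $\prod_{i\in I}f_i$, $I\sub\{1,\ldots,m\}$, are linearly independent over $\kb$.
(This imitates the use of maximal dissociated sets in additive combinatorics, see \cite[Ch.\ 4]{TV}.) By maximality, every $\phi\in\Phi$ can be written as
\begin{equation}\label{ratio-eq}
\phi=u_\phi(f_1,\ldots,f_m)/v_\phi(f_1,\ldots,f_m),
\end{equation}
where $u_\phi$ and $v_\phi$ are polynomials of degree $\le 1$ in each variable, and the denominator is nonzero. We fix such expressions, taking $u_\phi=z_i$ and $v_\phi=1$ for $\phi=f_i$.

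It follows that $(f_1,\ldots,f_m)$ maps $X_\kb$ birationally onto a curve $X_0\sub\Pi\sub\PP^{2^m-1}$. This curve has degree
$$D=md$$
and is not contained in a hyperplane. We have $h_{X_0}(t)\le tD+1\le 2tD$ for $t\ge 1$. In particular, $2^m\le 2D$. Let us set
$$j=\lfloor 5\sqrt{D/2^m}\rfloor+1,\qquad T=m^2j.$$
Then $j\le 7\sqrt{D/2^m}$, and so
\begin{equation}\label{TD-eq}
m^3TD\le 7\,m^{13/2}\,2^{-m/2}\,d^{3/2}\le c_2d^{3/2}
\end{equation}
for an absolute constant $c_2$.

\begin{prop}\label{surface-prop}
Let $M>16$ be an integer, and assume that $g>Mm^3TD$. Then there exist a surface $S$ over $\k$, a $\k$-morphism $X\to S$ which is birational onto its image $X_1$, and a hyperplane class $H$ on $\ov{S}$,
such that for $s=H^2$ the following holds.

\noindent
(i) $H\cdot X_1=D$ and $sT\le 16D/M$.

\noindent
(ii) $K\cdot H\le 2sT$, and $H\cdot\si(H)\le sT$ for all $\si\in G$.

\noindent
(iii) The class $t_1H-X_1$ is effective for some integer $t_1\le 17D/s$.
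\end{prop}

\begin{proof}
For $t\ge 1$, let $B_t\sub\Pi$ be the set of common zeros of the forms of degree $t$ that vanish on $X_0$. Then $B_{t+1}\sub B_t$, and
\begin{equation}\label{hull-eq}
h_Z(t)=h_{X_0}(t)\le 2tD\qquad\text{whenever } X_0\sub Z\sub B_t.
\end{equation}
We set $t_0=MT$ and $b=mt_0$, so that $j\le t_0\le b$.

\medskip

\noindent
{\bf Step 1}. {\it There is exactly one irreducible surface $S_0$ with $X_0\sub S_0\sub B_{t_0}$. It is contained in $B_b$ and is smooth at the generic point of $X_0$.}

Since $2^mj^3/12>2jD$, it follows from \eqref{threefold-eq} and \eqref{hull-eq} that an irreducible closed subset of $B_j$ containing $X_0$ has dimension $\le 2$.
If $X_0$ were a component of $B_b$, then Proposition \ref{Hilbert-prop}(ii) would give
$$g\le 1-\chi(\OO_{X_0})\le m^2bD=Mm^3TD,$$
contrary to the assumption. Hence there is an irreducible surface $S_0$ with $X_0\sub S_0\sub B_b$.

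Let $\Sigma$ be the union of all the irreducible surfaces in $B_{t_0}$ that contain $X_0$. Each of them is a component of $B_j$. Set $s=\deg\Sigma$.
By Proposition \ref{Hilbert-prop}(i),
\begin{equation}\label{Sigma-eq}
h_\Sigma(t)\ge st^2/8\qquad\text{for } t\ge 2T.
\end{equation}
Comparing this with \eqref{hull-eq} for $t=t_0$, we obtain
\begin{equation}\label{s-eq}
st_0\le 16D,\qquad\text{that is,}\qquad sT\le 16D/M<D.
\end{equation}

A general hyperplane section $C$ of $\Sigma$ is a reduced curve with at most $s$ components. Passing to the normalization, we see that $\chi(\OO_C)\le s-\delta$,
where $\delta$ is the number of singular points of $C$. But by Proposition \ref{Hilbert-prop}(ii),
\begin{equation}\label{chi-eq}
\chi(\OO_C)\ge-(T-1)s.
\end{equation}
Hence $\delta\le sT<D$. Thus, one of the $D$ points of $C\cap X_0$ is a smooth point of $C$. As $C$ is a Cartier divisor in $\Sigma$, it is also a smooth point of $\Sigma$.
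Every component of $\Sigma$ passes through this point, so $\Sigma=S_0$.

\medskip

\noindent
{\bf Step 2}. {\it Extending the conjugates to $S_0$.}

Let $\OO$ be the local ring of $S_0$ at the generic point of $X_0$. Its residue field is $\kb(X)$, and the coordinate $z_i\in\OO$ reduces to $f_i$. For $\phi\in\Phi$ we set
$$\wh{\phi}=u_\phi(z_1,\ldots,z_m)/v_\phi(z_1,\ldots,z_m)\in\OO.$$
By \eqref{ratio-eq}, this element reduces to $\phi$. Note that $\wh{f_i}=z_i$.

Let $Q$ be a polynomial in $l$ variables, such that the sum of its degrees in the individual variables is $\le b$. Then for $\phi_1,\ldots,\phi_l\in\Phi$,
\begin{equation}\label{lift-eq}
Q(\phi_1,\ldots,\phi_l)=0\quad\Longrightarrow\quad Q(\wh{\phi}_1,\ldots,\wh{\phi}_l)=0.
\end{equation}
Indeed, after substituting $u_{\phi_i}/v_{\phi_i}$ and clearing the denominators, we get a polynomial of degree $\le b$ in each of $z_1,\ldots,z_m$ which vanishes on $X_0$.
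It vanishes on $S_0$ because $S_0\sub B_b$.

\medskip

\noindent
{\bf Step 3}. {\it For each $\si\in G$ there is a $\si$-semilinear automorphism of the field $\kb(S_0)$ which sends $\wh{\phi}$ to $\wh{\si\phi}$ for all $\phi\in\Phi$.}

We let $G$ act on polynomials, and on closed subsets of $\Pi$, through the coefficients. Then $\si(X_0)$ is the image of $(\si f_1,\ldots,\si f_m)$,
and $\si(B_{t_0})$ is cut out by the forms of degree $t_0$ that vanish on $\si(X_0)$.

Set $w_i=\wh{\si f_i}$, and let $S_\si$ be the closure of the image of the rational map $(w_1,\ldots,w_m)$ from $S_0$ to $\Pi$.
Since $w_i$ reduces to $\si f_i$, we have $\si(X_0)\sub S_\si$. Since $mt_0=b$, it follows from \eqref{lift-eq} that $S_\si\sub\si(B_{t_0})$.

Next, apply $\si$ to \eqref{ratio-eq} and clear the denominator. We get a relation of degree $\le 1$ in each of $m+1\le b$ variables. So \eqref{lift-eq} gives
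\begin{equation}\label{sigma-eq}
\wh{\si\phi}=\si(u_\phi)(w_1,\ldots,w_m)/\si(v_\phi)(w_1,\ldots,w_m),
\end{equation}
where the denominator is a unit of $\OO$. As $\phi$ varies, the left-hand side takes all the values $z_1,\ldots,z_m$. Hence $w_1,\ldots,w_m$ generate $\kb(S_0)$, and $S_\si$ is a surface.

Now the uniqueness in Step 1 shows that $S_\si=\si(S_0)$. In other words, a polynomial $Q$ satisfies $Q(z)=0$ in $\kb(S_0)$ if and only if $\si(Q)(w)=0$.
Therefore, $z_i\mapsto w_i$ defines a $\si$-semilinear automorphism of $\kb(S_0)$. By \eqref{sigma-eq}, it sends $\wh{\phi}$ to $\wh{\si\phi}$.

\medskip

\noindent
{\bf Step 4}. {\it Construction of $S$.}

Let $G$ act on $(\PP^1_\kb)^\Phi$ through the coefficients and by permuting the factors. This action defines a projective variety over $\k$ (a Weil restriction of $\PP^1$).
Let $S_1\sub(\PP^1_\kb)^\Phi$ be the closure of the image of $S_0$ under $(\wh{\phi})_{\phi\in\Phi}$. By Step 3, it is invariant, so it is defined over $\k$.
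The morphism $(\phi)_{\phi\in\Phi}:X_\kb\to S_1$ is equivariant, so it is defined over $\k$ too.

The projection $S_1\to S_0$ is birational. It is an isomorphism over the generic point of $X_0$, since all the $\wh{\phi}$ lie in $\OO$.
Hence $X$ maps birationally onto a curve which is not contained in the singular locus of $S_1$.
Let $S\to S_1$ be a projective resolution over $\k$ which is an isomorphism over the smooth locus (see \cite{Li}; a regular variety over the perfect field $\k$ is smooth).
Then our morphism lifts to a $\k$-morphism $X\to S$, birational onto its image $X_1$.
We let $H$ be the hyperplane class given by $\ov{S}\to S_0\sub\PP^{2^m-1}$.

\medskip

\noindent
{\bf Step 5}. {\it The numerical properties.}

We have $H^2=\deg S_0=s$ and $H\cdot X_1=D$, so (i) follows from \eqref{s-eq}.

The pull-back $\wt{C}\sub\ov{S}$ of a general hyperplane is an integral curve which maps birationally onto the hyperplane section $C$ of $S_0$. Hence, by \eqref{chi-eq},
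$$K\cdot H+s=-2\chi(\OO_{\wt{C}})\le-2\chi(\OO_C)\le 2(T-1)s.$$
Let $L_\phi$ be the class of the polar divisor of the morphism $\wh{\phi}:\ov{S}\to\PP^1$. Then $H=\sum_iL_{f_i}$ and $\si(H)=\sum_iL_{\si f_i}$.
Since $\wh{\phi}$ is a ratio of two sections of $H$, the class $H-L_\phi$ is effective, and so $H\cdot L_\phi\le s$. Thus $H\cdot\si(H)\le ms\le sT$, which proves (ii).

Finally, set $t_1=\lfloor 16D/s\rfloor+1$. By \eqref{s-eq}, we have $2T\le t_0<t_1\le 17D/s$. So \eqref{Sigma-eq} gives
$$h_{S_0}(t_1)\ge st_1^2/8>2t_1D\ge h_{X_0}(t_1).$$
Hence some form of degree $t_1$ vanishes on $X_0$ but not on $S_0$. Its divisor on $\ov{S}$ contains $X_1$, which proves (iii).
\end{proof}

\subsection{Proof of Theorem A}

Fix an integer $M>32c_1$. We will show that if $X(\k)\neq\emptyset$ and $f\in\kb(X)$ has degree $d\ge 1$, then $\ga_\k(X)\le cd^{3/2}$ with $c=2Mc_2$.

The subfield of $\kb(X)$ generated over $\kb$ by the conjugates of $f$ is Galois invariant. So it corresponds to a morphism $X\to Y$ of curves over $\k$, of some degree $e$.
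The curve $Y$ has a $\k$-point, $f$ has degree $d/e$ on $Y$, and $\ga_\k(X)\le e\ga_\k(Y)$. Since $e(d/e)^{3/2}\le d^{3/2}$, we can replace $X$ by $Y$.
Thus, we are in the setting of Sec.\ \ref{surface-sec}, whose notation we keep. By \eqref{TD-eq}, it is enough to prove that
$$\ga_\k(X)\le 2Mm^3TD.$$

\medskip

\noindent
{\bf Case 1}. Suppose that $g\le Mm^3TD$. For $x_0\in X(\k)$ we have $h^0((g+1)x_0)\ge 2$. Hence $\ga_\k(X)\le g+1\le 2Mm^3TD$.

\medskip

\noindent
{\bf Case 2}. Suppose that $g>Mm^3TD$. Let $S$, $X_1$, $H$ and $s$ be given by Proposition \ref{surface-prop}. The surface $S$ has a $\k$-point, since $X$ has one.
Applying Proposition \ref{pencil-prop} with $\beta=2sT$, we find a divisor $A$ over $\k$ with $h^0(A)\ge 2$ and
\begin{equation}\label{A-eq}
A\cdot H\le 2c_1sT\le 32c_1D/M<D.
\end{equation}
Let $\psi\in\k(S)$ be the ratio of two linearly independent sections of $\OO(A)$. We replace $A$ by the polar divisor of $\psi$. This preserves \eqref{A-eq}, since $H$ is nef.
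Now $A$ is nef as well, because it is linearly equivalent to the divisor of zeros of $\psi$, with which it has no common components.

Since $X_1\cdot H=D>A\cdot H$, the curve $X_1$ is not a component of any effective divisor on $\ov{S}$ linearly equivalent to $A$.
In particular, it lies neither in the polar divisor of $\psi$, nor in the divisor of zeros of $\psi-a$ for any $a\in\kb$.
So $\psi$ restricts to a nonconstant function in $\k(X)$, of degree at most $A\cdot X_1$.
Using Proposition \ref{surface-prop}(iii) and the fact that $A$ is nef, we conclude that
$$\ga_\k(X)\le A\cdot X_1\le t_1\,A\cdot H\le\frac{17D}{s}\cdot 2c_1sT=34c_1TD\le 2Mm^3TD.$$
\qed

\end{document}
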